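\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title{Hyperbolic polynomials without a K\"ahler package}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a hyperbolic quartic in four variables that is not a limit of volume polynomials of algebras satisfying the Hodge--Riemann relations on its hyperbolicity cone. Both the degree and the number of variables are the smallest possible. It yields a real stable quartic that is not a limit of volume polynomials of nef classes in algebras with the K\"ahler package. We also show that shrinking the hyperbolicity cone by a fixed factor does not remove the obstruction.
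\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Consider a finite-dimensional commutative graded real algebra $A=A^0\oplus\dots\oplus A^d$, an isomorphism $\deg\colon A^d\to\R$ for which all pairings $A^k\times A^{d-k}\to\R$ are perfect, and a nonempty open convex cone $K\subseteq A^1$. The \emph{mixed Hodge--Riemann relation} in degree $k\le d/2$ requires that for all $\ell_0,\dots,\ell_{d-2k}\in K$ and all nonzero $p\in A^k$,
\[
 p\,\ell_0\ell_1\cdots\ell_{d-2k}=0\quad\Longrightarrow\quad(-1)^k\deg(p^2\ell_1\cdots\ell_{d-2k})>0 .
\]
If this holds for every $k$, then $A$ has the \emph{K\"ahler package}; hard Lefschetz is a formal consequence. If it holds for $k\le2$, we say that $A$ satisfies $\mathrm{HR}^{\le2}$. Elements of $\overline K$ are called \emph{nef}.

Let $f$ be a form of degree $d$ on a real vector space $V$, and let $S\subseteq V$. We say that $f$ is \emph{realizable on $S$} if there are an algebra $A$ satisfying $\mathrm{HR}^{\le 2}$ and a linear map $\varphi\colon V\to A^1$ such that
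\[
 \varphi(S)\subseteq\overline K,\qquad f(u)=\deg\bigl(\varphi(u)^d\bigr)\quad\text{for all }u\in V .
\]
The image of $\varphi$ need not generate $A$. A limit of forms realizable on $S$ is \emph{approximately realizable on $S$}. Up to a positive factor, the forms realizable on the orthant $\R^n_{\ge0}$ are the volume polynomials of $n$ nef classes.

A form $f$ is \emph{hyperbolic} with respect to $e\in V$ if $f(e)>0$ and $s\mapsto f(u+se)$ has only real roots for every $u\in V$. The vectors $u$ for which these roots are all negative form the \emph{hyperbolicity cone} $\Lambda(f)$. A real form on $\R^n$ is \emph{stable} if it has no zero whose coordinates all have positive imaginary part. By G\aa rding's work \cite{Gar59}, a hyperbolic form satisfies the Hodge--Riemann relations in degrees zero and one on its cone. Hyperbolic forms and volume polynomials are thus the two basic families of Lorentzian polynomials \cite{BH20,BL23}. This raises the question of whether G\aa rding's inequalities are always part of a full Hodge theory:
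\begin{center}
\emph{Is every hyperbolic form the volume polynomial of an algebra with the K\"ahler package?}
\end{center}

The standard examples are. Determinants of complex or quaternionic positive semidefinite matrices are projective volume polynomials \cite{HMWX26}. The V\'amos polynomial is stable, and none of its powers has a definite determinantal representation \cite{Bra11}. Still, like every basis generating polynomial, it is realized on the orthant by the augmented Chow ring of its matroid \cite{BHMPW22}.

The known negative results do not decide the question. A \emph{particular} algebra with a hyperbolic volume polynomial can violate the higher relations \cite{MMSW22}, \cite[Appendix A]{Li26}, but this does not exclude other algebras. The closest result is due to Zeng \cite{Zen26}, who found Lorentzian quartics that no algebra with the K\"ahler package realizes. His quartics are ternary, so by Proposition~\ref{prop:positive} below they are not stable.

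We answer the question in the negative and locate the smallest counterexample.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item There is a nonempty open set of quartics $f$ on $\R^4$ that are hyperbolic and not approximately realizable on $\Lambda(f)$. Hyperbolic forms with this property exist on $\R^n$ in degree $d$ for all $n\ge5$ and $d\ge4$.
\item There is a stable quartic in eight variables, with nonnegative coefficients, that is not approximately realizable on the orthant. Multi-affine stable forms with these properties exist in every degree $d\ge4$.
\item If $d\le3$ or $n\le3$, then every hyperbolic form $f$ of degree $d$ on $\R^n$ is realized on $\Lambda(f)$ by an algebra with the K\"ahler package.
\end{enumerate}
\end{theorem}

Part (3) follows from classical theorems, and it shows that (1) is optimal. The quartic in (2) is not a limit of volume polynomials of convex bodies, or of nef classes on compact K\"ahler manifolds. Nor is it a limit of forms obtained from basis generating polynomials of matroids by nonnegative linear substitutions. Indeed, all of these are approximately realizable on the orthant \cite{Tim99,DN06,BHMPW22,Cat08}.

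\begin{example}\label{ex:main}
Use coordinates $(t,x)$ on $\R\times\R^3$, and put $z=x_1+ix_2$. Define
\[
 q(x)=\frac{15}{16}\,z^2-\frac12\,x_3\bar z,\qquad F(t,x)=\bigl(t^2-|x|^2\bigr)^2-|q(x)|^2 .
\]
Then $F$ is hyperbolic with respect to $(1,0)$. The form $q$ vanishes at the four unit vectors
\[
 v_0=(0,0,1),\qquad v_j=\Bigl(\frac8{17}\cos\frac{2\pi j}3,\ \frac8{17}\sin\frac{2\pi j}3,\ \frac{15}{17}\Bigr)\quad(j=1,2,3),
\]
so the eight vectors $a_j^\pm=(1,\pm v_j)$ are singular points of $\{F=0\}$ on the boundary of $\Lambda(F)$. The stable quartic of Theorem~\ref{thm:main}(2) is
\[
 G(y)=F\Bigl(\sum_{j=0}^3\bigl(y_j^+a_j^++y_j^-a_j^-\bigr)\Bigr).
\]
In any realization, the classes of the $a_j^\pm$ have cube zero. These eight relations force a certain class of degree two to be primitive, while its square has degree $-35/32$.
\end{example}

The example relies on vectors near the boundary of the cone. One might hope to recover a Hodge theory after shrinking the cone by a universal factor. Our second result rules this out.

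\begin{theorem}\label{thm:shrink}
For every power of two $m\ge64$ there is a hyperbolic quartic $F_m$ on $\R\times\R^m$ with
\[
 \{\sqrt2\,|x|<t\}\subseteq\Lambda(F_m)\subseteq\{|x|<t\}
\]
and the following property. If $0<\rho\le1$ and $F_m$ is approximately realizable on $\{|x|\le\rho t\}$, then
\[
 \rho^2\le\frac{106}{\sqrt m-7}.
\]
\end{theorem}

Section~\ref{sec:estimates} contains the two inequalities that we need. The first is Zeng's, as is the technique of using degenerate Hessians to force a class to be primitive \cite{Zen26}. Section~\ref{sec:hyperbolic} reviews hyperbolic forms and treats the realizable cases. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and Theorem~\ref{thm:shrink} in Section~\ref{sec:shrink}.

\section{Estimates for Lefschetz decompositions}\label{sec:estimates}

Throughout this section, $A$ has degree $d\ge4$ and satisfies $\mathrm{HR}^{\le2}$. Fix $h\in K$ and a product $\ell$ of $d-4$ elements of $K$. Write $\br{\xi}=\deg(\xi\ell)$ for $\xi\in A^4$.

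Let $\alpha,\beta\in K$. The bilinear form $(x,y)\mapsto\br{\alpha\beta xy}$ on $A^1$ is positive at $h$ and negative definite on the orthogonal complement of $h$. Reversing the sign on that complement gives the positive definite quadratic form
\[
 N_{\alpha\beta}(x)=\frac{2\br{\alpha\beta hx}^2}{\br{\alpha\beta h^2}}-\br{\alpha\beta x^2}.
\]
In a suitable orthonormal basis for $N_{\alpha\beta}$, the original form has matrix $\operatorname{diag}(1,-1,\dots,-1)$. Hence
\begin{equation}\label{eq:dual}
 \max_{y\neq0}\frac{\br{\alpha\beta xy}^2}{N_{\alpha\beta}(y)}=N_{\alpha\beta}(x).
\end{equation}
We write $\|x\|^2=N_{hh}(x)$.

Lemma~\ref{lem:compare} and Proposition~\ref{prop:zeng} are versions of \cite[Lemma 2.2 and Theorem 1.1]{Zen26}. We include the short proofs because we assume only $\mathrm{HR}^{\le2}$.

\begin{lemma}\label{lem:compare}
If $\alpha,\alpha',\beta\in K$ and $\alpha+\alpha'=h$, then $N_{\alpha\beta}+N_{\alpha'\beta}\le5N_{h\beta}$.
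\end{lemma}

\begin{proof}
Put $a=\br{\alpha\beta h^2}$ and $a'=\br{\alpha'\beta h^2}$. Since $\br{h\beta\alpha^2}>0$, we have $N_{h\beta}(\alpha)\le2a^2/(a+a')$. Then \eqref{eq:dual} gives
\[
 \br{\alpha\beta hx}^2\le\frac{2a^2}{a+a'}\,N_{h\beta}(x),
\]
and likewise for $\alpha'$. Using also $-\br{h\beta x^2}\le N_{h\beta}(x)$, we obtain
\[
 N_{\alpha\beta}(x)+N_{\alpha'\beta}(x)=\frac{2\br{\alpha\beta hx}^2}{a}+\frac{2\br{\alpha'\beta hx}^2}{a'}-\br{h\beta x^2}\le 5N_{h\beta}(x).\qedhere
\]
\end{proof}

For $p\in A^2$, let $u_p\in A^1$ be the unique class with $\br{h^2u_py}=\br{hpy}$ for all $y\in A^1$, and put $p^\circ=p-hu_p$. Poincar\'e duality gives $p^\circ h\ell=0$. Therefore
\begin{equation}\label{eq:split}
 \br{p_1p_2}=\br{h^2u_{p_1}u_{p_2}}+\br{p_1^\circ p_2^\circ}.
\end{equation}
By the Hodge--Riemann relation in degree two, the last term is a positive semidefinite bilinear form in $(p_1,p_2)$. By \eqref{eq:dual},
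\begin{equation}\label{eq:up}
 \|u_p\|=\max_{\|y\|=1}|\br{hpy}|.
\end{equation}

\begin{proposition}\label{prop:zeng}
Suppose that $hp=\sum_k\alpha_k\beta_kx_k$, where $p\in A^2$, $x_k\in A^1$, and $\alpha_k,\beta_k,h-\alpha_k,h-\beta_k\in K$. Then
\[
 \br{p^2}\ge-25\Bigl(\sum_k\sqrt{N_{\alpha_k\beta_k}(x_k)}\Bigr)^2 .
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:compare} gives $N_{\alpha_k\beta_k}\le5N_{h\beta_k}\le25N_{hh}$. By \eqref{eq:dual},
\[
 |\br{\alpha_k\beta_kx_ky}|\le5\sqrt{N_{\alpha_k\beta_k}(x_k)}\,\|y\| .
\]
Summing over $k$ and using \eqref{eq:up} gives $\|u_p\|\le5\sum_k\sqrt{N_{\alpha_k\beta_k}(x_k)}$. Finally, \eqref{eq:split} shows that $\br{p^2}\ge\br{h^2u_p^2}\ge-\|u_p\|^2$.
\end{proof}

The second inequality concerns many classes at once, with a constant independent of their number. We write $\|M\|_1$ for the trace norm of a matrix, that is, the sum of its singular values.

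\begin{proposition}\label{prop:trace}
Let $w_1,\dots,w_m\in A^1$ satisfy $h\pm w_i\in K$, and let $M=\bigl(\br{w_i^2w_j^2}\bigr)_{i,j}$. Then
\[
 \|M\|_1\le\sum_{i=1}^m\bigl(\br{w_i^4}+50\|w_i\|^2\bigr).
\]
\end{proposition}

\begin{proof}
Fix $i$, and put $\alpha=(h+w_i)/2$ and $\alpha'=(h-w_i)/2$, so that $w_i=\alpha-\alpha'$. By \eqref{eq:dual}, the Cauchy--Schwarz inequality in $\R^2$, and Lemma~\ref{lem:compare},
\[
 |\br{hw_i^2y}|\le\sqrt{N_{\alpha h}(w_i)N_{\alpha h}(y)}+\sqrt{N_{\alpha'h}(w_i)N_{\alpha'h}(y)}\le5\|w_i\|\,\|y\| .
\]
Thus $u_i=u_{w_i^2}$ satisfies $\|u_i\|\le5\|w_i\|$.

By \eqref{eq:split}, $M=U+W$, where $U=(\br{h^2u_iu_j})_{i,j}$ and $W$ is positive semidefinite. We have $U=B^{T}\operatorname{diag}(1,-1,\dots,-1)B$, where the columns of $B$ are the coordinates of the $u_i$ in a suitable orthonormal basis. Hence $\|U\|_1\le\sum_i\|u_i\|^2\le25\sum_i\|w_i\|^2$. It follows that
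\[
 \|M\|_1\le\|U\|_1+\tr W=\|U\|_1+\tr M-\tr U\le\tr M+50\sum_i\|w_i\|^2.\qedhere
\]
\end{proof}

\section{Hyperbolic polynomials and their algebras}\label{sec:hyperbolic}

For a form $f$ of degree $d$ on $V$, let $\xi\mapsto f[\xi]$ be the linear functional on $\Sym^dV$ with $f[u^d]=f(u)$. The \emph{apolar algebra} of $f$ is the quotient of $\Sym V$ by the largest homogeneous ideal whose degree $d$ part is killed by this functional. It satisfies Poincar\'e duality. Its degree one part is $V/\{u:D_uf=0\}$, where $D_u$ denotes the directional derivative.

\begin{theorem}[{\cite{Gar59}}]\label{thm:garding}
Let $f$ be hyperbolic of degree $d$, and let $a\in\Lambda(f)$.
\begin{enumerate}
\item The cone $\Lambda(f)$ is open and convex, and $f$ is hyperbolic with respect to $a$, with the same cone.
\item If $d\ge2$, then $D_af$ is hyperbolic and its cone contains $\Lambda(f)$. Moreover $f[a_1\cdots a_d]>0$ for all $a_1,\dots,a_d\in\Lambda(f)$.
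\item If $f(u+sa)=s^df(a)$ for all $s$, then $D_uf=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{HV07,LPR05}}]\label{thm:lax}
If a form $f$ of degree $d$ on $\R^3$ is hyperbolic with respect to $e$, then $f(u)=f(e)\det L(u)$, where $L$ is a linear map to the real symmetric $d\times d$ matrices with $L(e)=I$.
\end{theorem}

\begin{proposition}\label{prop:positive}
A hyperbolic form $f$ of degree $d$ on $\R^n$, with $n\le3$ or $d\le3$, is realized on $\Lambda(f)$ by an algebra with the K\"ahler package.
\end{proposition}

\begin{proof}
Suppose that $n\le3$. After adding unused variables, Theorem~\ref{thm:lax} applies, and $L$ sends $\Lambda(f)$ to positive definite matrices. Let $A^k$ be the space of real $(k,k)$-forms with constant coefficients on $\C^d$. By Timorin's theorem \cite{Tim98}, $A$ has the K\"ahler package for the cone of positive $(1,1)$-forms. The $d$th power of the $(1,1)$-form with matrix $L(u)$ is a fixed positive volume form times $\det L(u)$. Scaling the degree map gives the realization.

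Suppose that $d\le3$. Let $A$ be the apolar algebra of $f$, and let $K$ be the image of $\Lambda(f)$. The relation in degree zero follows from Theorem~\ref{thm:garding}(2). A hyperbolic quadratic form has exactly one positive eigenvalue. So for the relation in degree one it suffices to check nondegeneracy on $A^1$, of $f$ if $d=2$, and of $D_af$ for $a\in\Lambda(f)$ if $d=3$. The first case is Poincar\'e duality. In the second, let $u$ lie in the radical of $D_af$. Then
\[
 f(u+sa)=f(a)s^3+f(u).
\]
This polynomial is real-rooted, so $f(u)=0$. By Theorem~\ref{thm:garding}(3), $u$ is zero in $A^1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We keep the notation of Example~\ref{ex:main}, and write $e_0,e_1,e_2,e_3$ for the standard basis of $\R\times\R^3$. Thus $a_j^\pm=e_0\pm v_j$.

\subsection{Verification of hyperbolicity and stability}
The inequality of arithmetic and geometric means gives
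\[
 |q(x)|\le\frac{15}{16}|z|^2+\frac12|x_3||z|\le\frac{15}{16}|z|^2+\frac1{16}|z|^2+x_3^2=|x|^2 .
\]
The roots of $t\mapsto F(t,x)$ satisfy $t^2=|x|^2\pm|q(x)|\ge0$, so they are real. Hence $F$ is hyperbolic, with
\[
 \Lambda(F)=\Bigl\{(t,x):t>\sqrt{|x|^2+|q(x)|}\Bigr\}.
\]
Clearly $q(v_0)=0$. For $j=1,2,3$ and $\omega=e^{2\pi i/3}$, we have
\[
 q(v_j)=\frac{15}{16}\cdot\frac{64}{289}\,\omega^{2j}-\frac12\cdot\frac{120}{289}\,\omega^{-j}=0 .
\]
So each $a_j^\pm$ lies in $\overline{\Lambda(F)}$. Both $t^2-|x|^2$ and $q$ vanish there, and therefore so does the gradient of $F$. In other words,
\begin{equation}\label{eq:node}
 F[(a_j^\pm)^3u]=0\qquad\text{for all }u\in\R^4 .
\end{equation}

Since $a_0^++a_0^-=2e_0\in\Lambda(F)$, every combination of the eight vectors $a_j^\pm$ with positive coefficients lies in $\Lambda(F)$. By Theorem~\ref{thm:garding}(1), $F(u+ia)\neq0$ for $u\in\R^4$ and $a\in\Lambda(F)$. Thus $G$ is stable. Its coefficients are nonnegative by Theorem~\ref{thm:garding}(2).

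\subsection{A class of negative square}
In $\Sym^2\R^4$, put
\[
 P_j=(a_j^+)^2-a_j^+a_j^-+(a_j^-)^2=e_0^2+3v_j^2,\qquad P=\sum_{j=0}^3c_jP_j,
\]
where $c_0=-225/32$ and $c_1=c_2=c_3=289/96$. Summing over the cube roots of unity gives
\[
 v_1^2+v_2^2+v_3^2=\frac{96}{289}(e_1^2+e_2^2)+\frac{675}{289}e_3^2,
\]
and therefore
\[
 P=2e_0^2+3(e_1^2+e_2^2).
\]
On the hyperplane $x_3=0$ we have $F=t^4-2t^2|z|^2+\frac{31}{256}|z|^4$. Reading off coefficients,
\[
 F[e_0^4]=1,\qquad F[e_0^2(e_1^2+e_2^2)]=-\frac23,\qquad F[(e_1^2+e_2^2)^2]=\frac83\cdot\frac{31}{256}=\frac{31}{96}.
\]
Consequently
\begin{equation}\label{eq:negative}
 F[P^2]=4-8+\frac{93}{32}=-\frac{35}{32}.
\end{equation}
We also record that for unit vectors $v,v'\in\R^3$,
\begin{equation}\label{eq:denominator}
 F[(e_0+v)(e_0+v')e_0^2]=1-\frac{v\cdot v'}3\ge\frac23 .
\end{equation}

\subsection{Failure of realizability}

\begin{proposition}\label{prop:failure}
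The quartic $G$ is not approximately realizable on $\R^8_{\ge0}$. For $d>4$, the form $s^{d-4}G(y)$ is not approximately realizable on $\R^9_{\ge0}$.
\end{proposition}

\begin{proof}
Suppose otherwise. Adding a small element of $K$ to a nef class moves it into $K$. So there is a sequence of algebras satisfying $\mathrm{HR}^{\le2}$, with classes $\alpha_j^\pm\in K$ (and $\sigma\in K$ if $d>4$), whose volume polynomials converge to the given form. Take $\ell=\sigma^{d-4}$, or $\ell=1$ if $d=4$. Extracting the coefficient of $s^{d-4}$ and rescaling the degree maps, we get
\begin{equation}\label{eq:limit}
 \br{R(\alpha_0^+,\dots,\alpha_3^-)}\longrightarrow F[R(a_0^+,\dots,a_3^-)]
\end{equation}
for every quartic form $R$ in eight variables.

In each algebra, put
\[
 h=\sum_{j=0}^3(\alpha_j^++\alpha_j^-),\qquad \delta_j=h-4(\alpha_j^++\alpha_j^-),\qquad p_j=(\alpha_j^+)^2-\alpha_j^+\alpha_j^-+(\alpha_j^-)^2,
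\]
and let $p=\sum_jc_jp_j$. The factorization of a sum of two cubes gives
\begin{equation}\label{eq:identity}
 hp=\sum_{j=0}^3c_j\Bigl(4(\alpha_j^+)^3+4(\alpha_j^-)^3+(\alpha_j^+)^2\delta_j-\alpha_j^+\alpha_j^-\delta_j+(\alpha_j^-)^2\delta_j\Bigr).
\end{equation}
Each of these twenty terms has the shape $\alpha\beta x$, with $\alpha$ and $\beta$ among the eight classes. The classes $h-\alpha$ and $h-\beta$ are sums of seven elements of $K$, so Proposition~\ref{prop:zeng} applies.

Under the substitution $\alpha_j^\pm\mapsto a_j^\pm$, the expressions $h$, $\delta_j$ and $p$ become $8e_0$, $0$ and $P$. For each term $\alpha\beta x$ of \eqref{eq:identity}, it follows from \eqref{eq:limit} that
\[
 \br{\alpha\beta hx}\to0,\qquad\br{\alpha\beta x^2}\to0 .
\]
For the cubes this is \eqref{eq:node}, and for the other terms it holds because $\delta_j$ becomes $0$. By \eqref{eq:denominator}, $\br{\alpha\beta h^2}$ has a positive limit. Hence $N_{\alpha\beta}(x)\to0$ for every term, and Proposition~\ref{prop:zeng} yields
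\[
 F[P^2]=\lim\br{p^2}\ge0 .
\]
This contradicts \eqref{eq:negative}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (3) is Proposition~\ref{prop:positive}.

For (2), Proposition~\ref{prop:failure} provides the stable forms $G$ and $s^{d-4}G$. Their polarizations are multi-affine and have nonnegative coefficients. They are stable by the Grace--Walsh--Szeg\H{o} theorem; see \cite{BBL09}. A form is recovered from its polarization by identifying variables. This operation preserves approximate realizability on the orthant, because sums of nef classes are nef. So the polarizations are not approximately realizable either.

For (1), given a quartic $f$ on $\R^4$ and $0<\theta<1$, put
\[
 G_{f,\theta}(y)=f\Bigl(\sum_{j=0}^3\bigl(y_j^+(e_0+\theta v_j)+y_j^-(e_0-\theta v_j)\bigr)\Bigr).
\]
The forms approximately realizable on the orthant are a closed set that does not contain $G$. So we can fix $\theta$ close to $1$ and a neighborhood $\mathcal U$ of $F$ such that $G_{f,\theta}$ lies outside this set for all $f\in\mathcal U$.

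The vectors $e_0\pm\theta v_j$ lie in $\Lambda(F)$. By continuity of roots we may shrink $\mathcal U$ so that they lie in $\Lambda(f)$ whenever $f\in\mathcal U$ is hyperbolic with respect to $e_0$. If such an $f$ were approximately realizable on $\Lambda(f)$, then $G_{f,\theta}$ would be approximately realizable on the orthant, which it is not. By Nuij's theorem \cite{Nui68}, every form hyperbolic with respect to $e_0$ is a limit of interior points of the set of such forms. Hence $\mathcal U$ contains a nonempty open set of hyperbolic quartics, as required.

Finally, for $d>4$ the form $s^{d-4}F(t,x)$ on $\R^5$ is hyperbolic with cone $\Lambda(F)\times\R_{>0}$. The closure of this cone contains the vectors $(a_j^\pm,0)$ and $(0,1)$, and a realization on a set is also one on its closure. So this form is not approximately realizable on its cone, by Proposition~\ref{prop:failure}. Adding unused variables to the examples above gives the remaining pairs $(n,d)$.
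\end{proof}

\section{Analysis on smaller cones}\label{sec:shrink}

The next construction stores an arbitrary sign matrix in the coefficients of a hyperbolic quartic. Similar encodings are used to prove that testing hyperbolicity is hard \cite{Sau19,BDJ25}.

\begin{proof}[Proof of Theorem~\ref{thm:shrink}]
Let $H$ be the Sylvester--Hadamard matrix of order $m$. It is symmetric, has entries $\pm1$, and satisfies $H^2=mI$, so $\|H\|_1=m^{3/2}$. Define
\[
 r(x)=\sum_{i\neq j}\frac{1+H_{ij}}2\,x_i^2x_j^2,\qquad F_m(t,x)=\bigl(t^2-|x|^2\bigr)^2-r(x),
\]
where the sum is over ordered pairs. Then $0\le r(x)\le|x|^4$, and the roots of $t\mapsto F_m(t,x)$ satisfy $t^2=|x|^2\pm\sqrt{r(x)}$. They are real, and the largest lies between $|x|$ and $\sqrt2\,|x|$. This proves hyperbolicity and the two inclusions.

Let $e_0,\dots,e_m$ be the standard basis, and put $M=(F_m[e_i^2e_j^2])_{1\le i,j\le m}$. Then $M_{ii}=1$, and $M_{ij}=(1-H_{ij})/6$ for $i\neq j$. Thus $M=(J-H)/6+D$, where $J$ is the all-ones matrix and $D$ is diagonal with entries in $\{2/3,1\}$. By the triangle inequality,
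\begin{equation}\label{eq:large}
 \|M\|_1\ge\frac{m^{3/2}-m}6-m=\frac{m(\sqrt m-7)}6 .
\end{equation}

Now let $f$ be a quartic with $f(e_0)>0$ that is realized on $\{|x|\le\rho t\}$ by a map $\varphi$. Choose $\kappa\in K$ and apply Proposition~\ref{prop:trace} with $h=\varphi(e_0)+\epsilon\kappa$ and $w_i=\rho\,\varphi(e_i)$. Letting $\epsilon\to0^+$ gives
\[
 \rho^4\bigl\|(f[e_i^2e_j^2])_{i,j}\bigr\|_1\le\sum_{i=1}^m\left(\rho^4f[e_i^4]+50\rho^2\Bigl(\frac{2f[e_0^3e_i]^2}{f[e_0^4]}-f[e_0^2e_i^2]\Bigr)\right).
\]
Both sides are continuous in $f$, so the inequality holds for $F_m$ if $F_m$ is approximately realizable on this cone. We have $F_m[e_0^4]=1$, $F_m[e_0^3e_i]=0$ and $F_m[e_0^2e_i^2]=-1/3$. Together with \eqref{eq:large} and $\rho\le1$, this gives
\[
 \rho^4\,\frac{m(\sqrt m-7)}6\le m\Bigl(\rho^4+\frac{50}3\rho^2\Bigr)\le\frac{53}3\,m\rho^2,
\]
which is the asserted bound.
\end{proof}

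\begin{remark}
\leavevmode
\begin{enumerate}
\item By \eqref{eq:node}, $G$ has degree at most two in each variable, so its polarization has sixteen variables. After normalization, it is the generating polynomial of a strongly Rayleigh measure on four-element subsets of a sixteen-element set. No generating polynomial sufficiently close to it is a volume polynomial of nef classes in an algebra satisfying $\mathrm{HR}^{\le2}$.
\item Theorem~\ref{thm:main} decides whether all hyperbolic forms of degree $d$ in $n$ variables are realizable on their cones, except when $n=4$ and $d\ge5$. We do not know the answer in those cases. For stable forms on the orthant, the least number of variables in a counterexample lies between four and eight.
\end{enumerate}
\end{remark}

\begin{thebibliography}{BHMPW22}

\bibitem[BBL09]{BBL09} J. Borcea, P. Br\"and\'en and T. M. Liggett, \emph{Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. \textbf{22} (2009), 521--567.

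\bibitem[BDJ25]{BDJ25} M. Bl\"aser, S. Dutta and G. Jindal, \emph{Problems from optimization and computational algebra equivalent to Hilbert's Nullstellensatz}, arXiv:2510.19704.

\bibitem[BH20]{BH20} P. Br\"and\'en and J. Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2) \textbf{192} (2020), 821--891.

\bibitem[BHMPW22]{BHMPW22} T. Braden, J. Huh, J. P. Matherne, N. Proudfoot and B. Wang, \emph{A semi-small decomposition of the Chow ring of a matroid}, Adv. Math. \textbf{409} (2022), 108646.

\bibitem[BL23]{BL23} P. Br\"and\'en and J. Leake, \emph{Lorentzian polynomials on cones}, arXiv:2304.13203.

\bibitem[Br\"a11]{Bra11} P. Br\"and\'en, \emph{Obstructions to determinantal representability}, Adv. Math. \textbf{226} (2011), 1202--1212.

\bibitem[Cat08]{Cat08} E. Cattani, \emph{Mixed Lefschetz theorems and Hodge--Riemann bilinear relations}, Int. Math. Res. Not. IMRN (2008), rnn025.

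\bibitem[DN06]{DN06} T.-C. Dinh and V.-A. Nguy\^en, \emph{The mixed Hodge--Riemann bilinear relations for compact K\"ahler manifolds}, Geom. Funct. Anal. \textbf{16} (2006), 838--849.

\bibitem[G\aa r59]{Gar59} L. G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem[HMWX26]{HMWX26} J. Huh, M. Micha{\l}ek, B. Wang and J. Xiao, \emph{Correlation inequalities for volume polynomials}, arXiv:2610.34562.

\bibitem[HV07]{HV07} J. W. Helton and V. Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. \textbf{60} (2007), 654--674.

\bibitem[Li26]{Li26} E. Li, \emph{Hodge--Riemann relations for $m$-positive and generalized $m$-positive forms}, arXiv:2611.03124.

\bibitem[LPR05]{LPR05} A. S. Lewis, P. A. Parrilo and M. V. Ramana, \emph{The Lax conjecture is true}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2495--2499.

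\bibitem[MMSW22]{MMSW22} P. Macias Marques, C. McDaniel, A. Seceleanu and J. Watanabe, \emph{Higher Lorentzian polynomials, higher Hessians, and the Hodge--Riemann relations for graded oriented Artinian Gorenstein algebras in codimension two}, arXiv:2208.05653.

\bibitem[Nui68]{Nui68} W. Nuij, \emph{A note on hyperbolic polynomials}, Math. Scand. \textbf{23} (1968), 69--72.

\bibitem[Sau19]{Sau19} J. Saunderson, \emph{Certifying polynomial nonnegativity via hyperbolic optimization}, arXiv:1904.00491.

\bibitem[Tim98]{Tim98} V. A. Timorin, \emph{Mixed Hodge--Riemann bilinear relations in a linear context}, Funct. Anal. Appl. \textbf{32} (1998), 268--272.

\bibitem[Tim99]{Tim99} V. A. Timorin, \emph{An analogue of the Hodge--Riemann relations for simple convex polytopes}, Russian Math. Surveys \textbf{54} (1999), 381--426.

\bibitem[Zen26]{Zen26} X. Zeng, \emph{Inequalities for intersection numbers from Hodge--Riemann relations}, arXiv:2611.17841.

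\end{thebibliography}
\end{document}
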